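\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\arr}[1]{\to_{#1\text{-}c}}
\newcommand{\hc}{\to_{hc}}
\title{Highly Connected Monochromatic Subgraphs in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that every colouring of the complete graph on $\aleph_2$
vertices with countably many colours has a monochromatic
$\aleph_1$-connected subgraph of size~$\aleph_2$. This answers a question of
Bergfalk, Hru\v s\'ak and Shelah. More generally, for infinite $\kappa<\nu$
we show that there are only three possible obstructions to finding a
monochromatic $\kappa$-connected subgraph of prescribed size in every
colouring of the complete graph on $\nu$ vertices.
\end{abstract}
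\maketitle

\section{Introduction}

Let $\kappa$ be an infinite cardinal. A graph is \emph{$\kappa$-connected} if
it has at least $\kappa$ vertices and cannot be disconnected by deleting
fewer than $\kappa$ of them. For $\kappa\le\mu\le\nu$, the relation
$$\nu\arr{\kappa}(\mu)^2_\theta$$
says that whenever the edges of the complete graph on $\nu$ are coloured with
$\theta$ colours, there is a monochromatic $\kappa$-connected subgraph with
$\mu$ vertices. When $\kappa=\mu$ such a subgraph is called \emph{highly
connected}, and the relation is written $\nu\hc(\mu)^2_\theta$.

For complete monochromatic subgraphs the corresponding problem is governed by
cardinal exponentiation. With countably many colours, $2^{\aleph_0}$ vertices
do not force a triangle, while $(2^{\aleph_0})^+$ vertices force an
uncountable complete graph~\cite{ER}.

The relations above were introduced by Bergfalk, Hru\v s\'ak and
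Shelah~\cite{BHS}, who asked for which cardinals they hold. They showed that
finitely many colours never cause a failure, and that
$\kappa^+\hc(\kappa)^2_\theta$ if $\kappa^\theta=\kappa$. Their paper ends
with two questions. Is $\aleph_2\hc(\aleph_1)^2_{\aleph_0}$ equivalent to the
continuum hypothesis? And does
$\aleph_2\arr{\aleph_1}(\aleph_2)^2_{\aleph_0}$ hold? Starting from large
cardinals, Hru\v s\'ak, Shelah and Zhang~\cite{HSZ} found a model in which
the first relation holds and the continuum hypothesis fails. They also found
a model of $\nu\hc(\nu)^2_{\aleph_0}$ for all regular $\nu\ge\aleph_2$, which
shows the second relation to be consistent. More recently Li~\cite{Li}
obtained $\aleph_2\hc(\aleph_2)^2_{\aleph_0}$ by collapsing a weakly compact
cardinal. A weaker notion, in which connecting paths may leave the
homogeneous set, is studied in \cite{B} and~\cite{LH}.

We shall see that both relations are theorems of ZFC. In fact
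$$\kappa^+\arr{\kappa}(\kappa^+)^2_\theta
\quad\text{and}\quad \kappa^+\hc(\kappa)^2_\theta
\qquad\text{whenever }\theta<\cf\kappa ,$$
with no appeal to cardinal arithmetic or to large cardinals. Our main theorem
treats all infinite $\kappa<\nu$. It says that
$\nu\arr{\kappa}(\mu)^2_\theta$ holds except possibly in three cases. In two
of these it always fails, and in the third it fails under Jensen's
principle~$\square_\kappa$.

The recursion in our proof is loosely based on the characterization of dominating graphs by
Diestel, Shelah and Stepr\=ans~\cite{DSS}. They run a transfinite recursion
which removes whatever can be cut off by a small set of vertices. If it gets
stuck, the remainder contains the subgraph being sought. If not, the
separators attach to each vertex a small collection of labels, and a
cardinality hypothesis provides a common bound for these labels. A closure
argument brings graphs of arbitrary size within reach of that hypothesis. In
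our setting the recursion branches, and is run once for each colour. The
inequality $\theta<\cf\kappa$ plays a role similar to their assumption that there
are fewer than $\mathfrak b$ vertices. For the closure we use elementary
submodels, as is customary in the partition calculus (see~\cite{BHT}).

\medbreak

From now on $\theta,\kappa,\mu,\nu$ are infinite cardinals. A
\emph{colouring} is a function $c\colon[\nu]^2\to\theta$. For $i<\theta$ we
write $G_i$ for the graph on $\nu$ formed by the edges of colour~$i$, and
$N_i(z)$ for the set of neighbours of $z$ in~$G_i$. A subgraph of some $G_i$
is \emph{monochromatic}. The \emph{size} of a graph is the number of its
vertices.

If $s$ and $t$ are sequences of zeros and ones of ordinal length, then
$s\subseteq t$ means that $s$ is an initial segment of~$t$. The longest
common initial segment of $s$ and $t$ is $s\wedge t$, and the two immediate
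extensions of $s$ are $s0$ and~$s1$.

For singular $\kappa$, the principle $\square_\kappa$ asserts that one can
choose, for each limit ordinal $\beta<\kappa^+$, a closed unbounded set
$C_\beta\subseteq\beta$ of order type less than~$\kappa$, in such a way that
$C_\gamma=C_\beta\cap\gamma$ for all $\gamma\in C'_\beta$. Here $C'_\beta$ is
the set of limit points of $C_\beta$ below~$\beta$. The principle holds in
the constructible universe~\cite{J}.

\section{Examples of bad colourings}

We begin with the three colourings that account for the exceptions in our
theorem. They rest on familiar constructions, but we include the proofs.

The first, due to Erd\H os and Kakutani~\cite{EK}, is available when there
are too few vertices.

\begin{proposition}\label{forest}
If $\nu\le\theta^+$, then there is a colouring with no monochromatic cycle.
\end{proposition}

\begin{proof}
Choose injections $e_\beta\colon\beta\to\theta$ for $\beta<\nu$, and give
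$\{\alpha,\beta\}$ the colour $e_\beta(\alpha)$ when $\alpha<\beta$. In any
cycle, the two edges at the largest vertex have different colours.
\end{proof}

The second limits the size of a monochromatic subgraph rather than its
connectivity.

\begin{proposition}\label{cofinal}
If $\cf\nu\le\theta$, then there is a colouring with no connected
monochromatic subgraph of size~$\nu$.
\end{proposition}

\begin{proof}
Let $\{\nu_i:i<\cf\nu\}$ be cofinal in~$\nu$. For $\alpha<\beta$, colour
$\{\alpha,\beta\}$ with the least $i$ such that $\beta<\nu_i$. Then all edges
of colour $i$ lie inside~$\nu_i$.
\end{proof}

The third occurs at successors of singular cardinals. It uses the standard
coherent decomposition of the ordinals below $\kappa^+$ obtained from a
square sequence; compare \cite[Chapter~7]{T}, and the use of squares
in~\cite{BHS}.

\begin{proposition}\label{square}
If $\nu=\kappa^+$, $\cf\kappa\le\theta<\kappa$ and $\square_\kappa$ holds,
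then there is a colouring with no $\kappa$-connected monochromatic subgraph.
\end{proposition}

\begin{proof}
Let $(\kappa_i:i<\cf\kappa)$ be an increasing sequence of infinite cardinals
with limit~$\kappa$. For limit $\beta<\kappa^+$, let $i(\beta)$ be the least
$i$ such that $C_\beta$ has order type at most~$\kappa_i$. Note that
$i(\gamma)\le i(\beta)$ for $\gamma\in C'_\beta$. By recursion on
$\beta<\kappa^+$ we construct sets $D_i(\beta)$, for $i<\cf\kappa$, such that
\begin{enumerate}
\item[(a)] the sets $D_i(\beta)$ increase with $i$, their union is $\beta$,
and $|D_i(\beta)|\le\kappa_i$;
\item[(b)] if $\alpha\in D_i(\beta)$, then
$D_i(\alpha)=D_i(\beta)\cap\alpha$;
\item[(c)] if $\beta$ is a limit and $i\ge i(\beta)$, then
$C'_\beta\subseteq D_i(\beta)$.
\end{enumerate}
Put $D_i(0)=\emptyset$ and $D_i(\beta+1)=D_i(\beta)\cup\{\beta\}$. Let
$\beta$ be a limit. For $i<i(\beta)$ put $D_i(\beta)=\emptyset$. If
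$C'_\beta$ is unbounded in~$\beta$, put
$D_i(\beta)=\bigcup\{D_i(\gamma):\gamma\in C'_\beta\}$ for $i\ge i(\beta)$.
Otherwise there is a sequence $\beta_0<\beta_1<\cdots$ of type $\omega$
cofinal in~$\beta$, with $\beta_0=\max(C'_\beta\cup\{0\})$. Choose
$i(\beta)=i_0\le i_1\le\cdots$ so that
$\beta_k\in D_{i_{k+1}}(\beta_{k+1})$, and for $i\ge i(\beta)$ put
$$D_i(\beta)=\bigcup\{D_i(\beta_k)\cup\{\beta_k\}: i_k\le i\}.$$
In either case the induction hypothesis shows that, of any two sets in the
union, one is an initial segment of the other. This gives~(b), and (a) and
(c) follow from the definitions and the induction hypothesis.

For $\alpha<\beta$, colour $\{\alpha,\beta\}$ with the least $i$ such that
$\alpha\in D_i(\beta)$. Let $H$ be a subgraph of $G_i$ of size at
least~$\kappa$. Since $\kappa_i^+<\kappa$, some vertex $\beta$ of $H$ has
more than $\kappa_i$ predecessors in~$H$, and one of these, $\alpha$~say, is
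not in $D_i(\beta)$. Let $U=\{\beta\}\cup\{\gamma:\beta\in D_i(\gamma)\}$.
By~(b), every edge of colour $i$ with one end in $U$ has its other end in
$U\cup D_i(\beta)$. So deleting $D_i(\beta)$ separates $\beta$ from~$\alpha$,
and $H$ is not $\kappa$-connected.
\end{proof}

One might hope to prove $\aleph_2\hc(\aleph_1)^2_{\aleph_0}$ by fixing
$\aleph_1$ vertices and looking only at the edges from these to the others.
This cannot work in ZFC. Suppose there is a Kurepa tree, that is, a tree of
height $\omega_1$ with countable levels and at least $\aleph_2$ cofinal
branches. Number the nodes of each level by distinct integers, and join each
$\xi<\omega_1$ to each cofinal branch $b$ by an edge whose colour is the
number of the node of $b$ on level~$\xi$. If two branches differ on
level~$\eta$, then in every colour they are separated by the countable set
$\{\xi:\xi<\eta\}$. Hence this complete bipartite graph has no
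$\aleph_1$-connected monochromatic subgraph. The proof below therefore
chooses a long sequence of sets of vertices, each depending on the earlier
ones.

\section{A characterization of the partition relation}

Our main result says that the three propositions exhaust the possibilities.

\begin{theorem}\label{main}
Let $\theta,\kappa,\mu,\nu$ be infinite cardinals with $\kappa\le\mu\le\nu$
and $\kappa<\nu$. Then $\nu\arr{\kappa}(\mu)^2_\theta$ holds unless
\begin{enumerate}
\item $\nu\le\theta^+$; or
\item $\mu=\nu$ and $\cf\nu\le\theta$; or
\item $\nu=\kappa^+$ and $\cf\kappa\le\theta<\kappa$.
\end{enumerate}
The relation fails in cases {\rm(1)} and {\rm(2)}, and it fails in case
{\rm(3)} if $\square_\kappa$ holds.
\end{theorem}

Taking $\theta=\aleph_0$, $\kappa=\aleph_1$ and $\nu=\aleph_2$, we obtain
$\aleph_2\arr{\aleph_1}(\aleph_2)^2_{\aleph_0}$ and
$\aleph_2\hc(\aleph_1)^2_{\aleph_0}$.

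Granted the consistency of large cardinals, some hypothesis is needed for the
failure in case~(3), since
$\aleph_{\omega+1}\hc(\aleph_{\omega+1})^2_{\aleph_0}$ is
consistent~\cite{HSZ}. We prove nothing about the case $\kappa=\nu$, but
there the relation fails for all infinite $\theta$ if $V=L$ and there is no
Mahlo cardinal~\cite{BHS}. In such a universe, then, Theorem~\ref{main}
supplies every true instance of the relation with infinite parameters, so its
positive part cannot be enlarged in ZFC.

We shall deduce Theorem~\ref{main} from a covering theorem.

\begin{theorem}\label{cover}
Let $\theta<\cf\kappa$ and $\kappa<\nu$. For every colouring
$c\colon[\nu]^2\to\theta$ there is a family of at most $\kappa$ monochromatic
$\kappa$-connected subgraphs which covers all but at most $\kappa$ vertices.
If $\theta^+<\cf\kappa$, there is such a family with at most $\theta$
members.
\end{theorem}

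Four lemmas precede the proofs of the two theorems. The first allows us to
reduce the size of a subgraph once we have found it.

\begin{lemma}\label{shrink}
If $\kappa\le\mu$, then every $\kappa$-connected graph of size at least $\mu$
has a $\kappa$-connected subgraph of size~$\mu$.
\end{lemma}

\begin{proof}
Any two non-adjacent vertices are joined by $\kappa$ internally disjoint
paths, because the inner vertices of a maximal family of such paths separate
them. Fix $\kappa$ such paths for each non-adjacent pair. Start with any
$\mu$ vertices, add the paths belonging to the pairs among them, and repeat
$\omega$ times. The resulting set induces the required subgraph.
\end{proof}

Next we describe the recursion. A \emph{dissection} of a graph $G$ on $\nu$
consists of a tree $T$ of sequences of zeros and ones and of sets
$X_t\subseteq\nu$ for $t\in T$, obtained as follows. The empty sequence is
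in~$T$, and $X_\emptyset=\nu$. Suppose $t\in T$. If $|X_t|<\kappa$, or if
$X_t$ induces a $\kappa$-connected subgraph, then $t$ is \emph{terminal} and
has no proper extension in~$T$. Otherwise we put $t0$ and $t1$ into~$T$, and
choose proper subsets $X_{t0}$ and $X_{t1}$ of~$X_t$, with union~$X_t$, such
that
$$S_t=X_{t0}\cap X_{t1}$$
has size less than $\kappa$ and no edge joins $X_{t0}\setminus S_t$ to
$X_{t1}\setminus S_t$. A sequence $t$ of limit length is put into $T$ if all
its proper initial segments are in~$T$, and then
$X_t=\bigcap_{s\subsetneq t}X_s$. The sets $X_t$ decrease strictly along each
branch, so the recursion ends. If $t$ is terminal and $|X_t|\ge\kappa$, we
call $X_t$ a \emph{block}. Every block induces a $\kappa$-connected subgraph.

Suppose that $t\in T$ and that $v$ is a vertex outside~$X_t$. The shortest
$s\subseteq t$ with $v\notin X_s$ has successor length. We denote its
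immediate predecessor by $r(v,t)$.

\begin{lemma}\label{dissect}
Every dissection has the following properties.
\begin{enumerate}
\item[(i)] If $s,t\in T$ are incomparable, then
$X_s\cap X_t\subseteq S_{s\wedge t}$.
\item[(ii)] If $v\notin X_t$, then all neighbours of $v$ in $X_t$ lie in
$S_{r(v,t)}$. In particular, a vertex with $\kappa$ neighbours in $X_t$
belongs to~$X_t$.
\item[(iii)] If $K\subseteq\nu$ and $|K|\ge\kappa$, then
$\{t\in T:K\subseteq X_t\}$ has a largest element.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the sequences $s$ and $t$ pass through different immediate extensions
of $s\wedge t$. For (ii), let $r=r(v,t)$ and suppose that $r0\subseteq t$,
say. Then $v\in X_{r1}\setminus S_r$ and $X_t\subseteq X_{r0}$, and $v$ has
no neighbour in $X_{r0}\setminus S_r$. The set in (iii) is a chain by~(i). It
is closed under initial segments, and by the rule for limit stages it
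contains its own union.
\end{proof}

Until Theorem~\ref{cover} is proved, we fix $\theta,\kappa,\nu$ and $c$ as in
its statement, together with a dissection $(X^i_t:t\in T_i)$ of each~$G_i$.
Let $\chi$ be a sufficiently large regular cardinal. By a \emph{model} we
mean an elementary submodel $M$ of $(H(\chi),\in)$ of size $\kappa$ which
includes $\kappa+1$ and has $c$ and the sequence of dissections as elements.
Any element of $M$ of size at most $\kappa$ is a subset of~$M$. This applies
in particular to the separator $S^i_t$, for each non-terminal
$t\in T_i\cap M$. Any $\kappa$ elements of $H(\chi)$ lie in a model, every
model is itself an element of $H(\chi)$, and the union of a non-empty chain
of at most $\kappa$ models is a model.

For a model $M$, a vertex $v\notin M$ and a colour $i$, let
$$T_i(M,v)=\{t\in T_i\cap M: v\in X^i_t\}.$$
We say that $M$ \emph{captures} $v$ in colour $i$ if $X^i_t$ is a block for
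some $t\in T_i(M,v)$. In that case, so does every larger model that
omits~$v$. When a set $A\in M$ of $\kappa$ vertices has been specified, we
also put
$$K_i(M,v)=A\cap\bigcap\{X^i_t:t\in T_i(M,v)\}.$$
This set can only shrink as $M$ grows.

\begin{lemma}\label{models}
Let $M$ be a model, $z\notin M$ a vertex and $i$ a colour.
\begin{enumerate}
\item[(i)] If $t\in T_i(M,z)$, then $N_i(z)\cap M\subseteq X^i_t$.
\end{enumerate}
Suppose further that $A\in M$ is a set of $\kappa$ vertices and that
$|N_i(z)\cap A|=\kappa$.
\begin{enumerate}
\item[(ii)] If $M'\supseteq M$ is a model with $z\notin M'$, and
$v\in N_i(z)\cap(M'\setminus M)$, then $K_i(M,v)=K_i(M,z)$.
\item[(iii)] If $K_i(M,z)\in M$, then $M$ captures $z$ in colour~$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $G_i$ and omit the index~$i$.

(i) Suppose that $x\in N(z)\cap M$ is not in~$X_t$. Then $r(x,t)\in M$, and
Lemma~\ref{dissect}(ii) gives $z\in S_{r(x,t)}\subseteq M$, a contradiction.

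(ii) We show that $T(M,v)=T(M,z)$. If $t\in T(M,z)$, then $v\in X_t$ by (i)
applied to~$M'$. For the other inclusion, suppose that
$T(M,v)\setminus T(M,z)$ is non-empty, and let $t$ be a member of least
length. Since $z\notin X_t$ and $z$ has $\kappa$ neighbours in~$A$,
Lemma~\ref{dissect}(ii) provides a neighbour $x\in A\setminus X_t$ of~$z$.
Let $r=r(x,t)$, and suppose that $r0\subseteq t$, say, so that
$x\notin X_{r0}$. As $x$ and $t$ are in~$M$, so are $r$ and~$r0$. We have
$r\in T(M,v)$, and hence $z\in X_r$ by the choice of~$t$. Moreover
$v\in X_{r0}\setminus S_r$, because $v\notin M$. Since $z$ is adjacent
to~$v$, it follows that $z\in X_{r0}$. Now (i) gives $x\in X_{r0}$, a
contradiction.

(iii) Let $K=K(M,z)$. By (i) we have $N(z)\cap A\subseteq K$, so
$|K|=\kappa$. Let $t$ be the largest element of $T$ with $K\subseteq X_t$.
Then $t\in M$, because $K\in M$, and $z\in X_t$ by Lemma~\ref{dissect}(ii).
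If $t$ were not terminal, one of $t0$ and $t1$ would belong to $T(M,z)$. The
corresponding set would include~$K$, contrary to the choice of~$t$. So $X_t$
is a block.
\end{proof}

The last lemma contains the bounding argument. Part (ii) above lets a vertex
$v$ compute the sets $K_i(M,z)$ for its distant neighbours~$z$, without
knowing which $z$ is meant. We use this to label $v$ with at most $\theta$
points of~$A$, and then select many vertices whose labels have a common
bound.

\begin{lemma}\label{bound}
Let $M$ be a model and let $A\in M$ be a set of $\kappa$ vertices. Then there
are a model $M'\supseteq M$ and a set $B\in M'$ of $\kappa$ vertices with the
following property: if $z\in\nu\setminus M'$, $i<\theta$ and
$$|N_i(z)\cap A|=|N_i(z)\cap B|=\kappa,$$
then $M'$ captures $z$ in colour~$i$.
\end{lemma}

\begin{proof}
Choose a continuous increasing chain $(M_\delta:\delta<\kappa^+)$ of models
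such that $M_0=M$ and $\delta,M_\delta\in M_{\delta+1}$ for all~$\delta$.
Since $\theta^+\le\kappa$, the set
$$E=\{\alpha<\kappa^+: M_\alpha\cap\kappa^+=\alpha
\text{ and }\cf\alpha=\theta^+\}$$
is stationary in~$\kappa^+$. As $\kappa^+\le\nu$, each $\alpha\in E$ is a
vertex outside~$M_\alpha$. So for every colour $i$ we have a weakly
decreasing sequence $(K_i(M_\delta,\alpha):\delta\le\alpha)$ of subsets
of~$A$.

Call $i$ \emph{stable at} $\alpha$ if
$K_i(M_\delta,\alpha)=K_i(M_\alpha,\alpha)$ for some $\delta<\alpha$. Because
$\cf\alpha>\theta$, one $\delta<\alpha$ serves for all colours stable
at~$\alpha$. By Fodor's lemma there are an ordinal $\delta^*$ and a
stationary set $W\subseteq E$, all of whose members exceed~$\delta^*$, such
that
\begin{equation}\tag{$*$}
K_i(M_{\delta^*},\alpha)=K_i(M_\alpha,\alpha)
\quad\text{whenever $\alpha\in W$ and $i$ is stable at $\alpha$.}
\end{equation}

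Let $W'$ consist of those $\alpha\in W$ that have an immediate predecessor
$\alpha^-$ in~$W$. For $\alpha\in W'$, and each colour $i$ that is not stable
at~$\alpha$, choose a \emph{label}
$$L_i(\alpha)\in K_i(M_{\alpha^-},\alpha)\setminus K_i(M_\alpha,\alpha).$$
Well-order $A$ in type~$\kappa$. Since $\theta<\cf\kappa$, the labels of any
one $\alpha$ lie in a proper initial segment of~$A$. There are only $\kappa$
such segments, while $|W'|=\kappa^+$. We can therefore find $B\subseteq W'$
of size~$\kappa$, and $A'\subseteq A$ of size less than~$\kappa$, such that
all labels of members of $B$ lie in~$A'$. Let $M'$ be a model which has $B$
as an element and includes $M_\alpha$ for all $\alpha\in B$.

Suppose that $z\notin M'$, that $|N_i(z)\cap A|=\kappa$, and that $M'$ does
not capture $z$ in colour~$i$. We must show that $Y=N_i(z)\cap B$ has size
less than~$\kappa$. If $\alpha\in Y$ and $\delta\le\alpha$, then
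$\alpha\in M'\setminus M_\delta$. Hence Lemma~\ref{models}(ii) gives
\begin{equation}\tag{$**$}
K_i(M_\delta,\alpha)=K_i(M_\delta,z)
\quad\text{for all $\alpha\in Y$ and $\delta\le\alpha$.}
\end{equation}

First, $i$ is stable at no member of $Y$ except possibly the least. Indeed,
suppose that $\alpha<\beta$ are in $Y$ and that $i$ is stable at~$\beta$.
By $(*)$ and~$(**)$,
$$K_i(M_\beta,z)=K_i(M_\beta,\beta)=K_i(M_{\delta^*},\beta)
=K_i(M_{\delta^*},z)=K_i(M_{\delta^*},\alpha).$$
The last set is definable from $M_{\delta^*}$, $\alpha$, $A$ and the
dissection of~$G_i$, all of which are elements of~$M_\beta$. Thus
$K_i(M_\beta,z)\in M_\beta$. By Lemma~\ref{models}(iii), $M_\beta$ captures
$z$ in colour~$i$, and then so does~$M'$, contrary to assumption.

Secondly, let $\alpha<\beta$ be members of $Y$ at which $i$ is not stable.
Then $\alpha\le\beta^-$, so $(**)$ yields
$$L_i(\beta)\in K_i(M_{\beta^-},z)\subseteq K_i(M_\alpha,z)
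\qquad\text{and}\qquad L_i(\alpha)\notin K_i(M_\alpha,z).$$
In particular $L_i(\alpha)\ne L_i(\beta)$.

So $L_i$ maps all but at most one of the members of $Y$ injectively
into~$A'$, and $|Y|\le|A'|+1<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
We define an increasing sequence of models $M^\xi$, and sets $B_\xi\in M^\xi$
of $\kappa$ vertices, by recursion on $\xi<\kappa$. At stage $\xi$ put
$$A_\xi=\kappa\cup\bigcup_{\zeta<\xi}B_\zeta ,$$
and take a model which has $A_\xi$ as an element and includes all the
earlier~$M^\zeta$. Apply Lemma~\ref{bound} to this model and $A_\xi$ to
obtain $M^\xi$ and~$B_\xi$. Finally, let $M=\bigcup_{\xi<\kappa}M^\xi$. Let
$\mathcal H$ be the family of subgraphs induced in the graphs $G_i$ by their
blocks $X^i_t$ with $t\in M$. It has at most $\kappa$ members, each
monochromatic and $\kappa$-connected. We show that it covers
$\nu\setminus M$.

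Let $z\in\nu\setminus M$. Call $\xi<\kappa$ \emph{exceptional for} $z$ if
$|N_i(z)\cap B_\xi|=\kappa$ for some colour $i$ in which $M$ does not
capture~$z$. No colour $i$ can witness this for two indices $\zeta<\xi$. For
then $N_i(z)$ would meet both $A_\xi$ and $B_\xi$ in $\kappa$ vertices, and
$M^\xi$ would capture $z$ in colour~$i$. Hence at most $\theta$ indices are
exceptional for~$z$. Choose $\xi$ that is not. Since $\theta<\cf\kappa$, some
colour $i$ satisfies $|N_i(z)\cap B_\xi|=\kappa$, and $M$ captures $z$ in
this colour. This proves the first assertion.

Now assume that $\theta^+<\cf\kappa$. Let $Z\subseteq\nu\setminus M$ be
maximal such that no member of $\mathcal H$ contains two vertices of~$Z$.
Then the members of $\mathcal H$ that meet $Z$ still cover $\nu\setminus M$.
Distinct terminal sequences are incomparable, so by Lemma~\ref{dissect}(i) a
vertex outside $M$ lies in at most one member of $\mathcal H$ of each colour.
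It is therefore enough to show that $|Z|\le\theta$.

Suppose not, and take $Z'\subseteq Z$ of size~$\theta^+$. As
$\theta^+<\kappa$, some $\xi$ is exceptional for no vertex of~$Z'$. Consider
the sets
$$N_i(z)\cap N_i(z')\cap B_\xi
\qquad(i<\theta,\ \ z,z'\in Z',\ \ z\ne z').$$
They cover $B_\xi$, since every vertex of $B_\xi$ sends two edges of the same
colour to~$Z'$. There are at most $\theta^+<\cf\kappa$ of them, so one has
size~$\kappa$. Fix the corresponding $i$, $z$ and~$z'$. By the choice
of~$\xi$, there are blocks $X^i_t\ni z$ and $X^i_{t'}\ni z'$ with
$t,t'\in M$. By Lemma~\ref{models}(i) these blocks have at least $\kappa$
common vertices, and so $t=t'$ by Lemma~\ref{dissect}(i). This contradicts
the choice of~$Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The negative assertions follow from Propositions \ref{forest}, \ref{cofinal}
and~\ref{square}. Assume that none of (1)--(3) holds, and let a colouring be
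given. By Lemma~\ref{shrink} it suffices to find a monochromatic
$\kappa$-connected subgraph of size at least~$\mu$.

Suppose first that $\nu=\kappa^+$. Then $\theta<\kappa$ because (1) fails,
and so $\theta<\cf\kappa$ because (3) fails. By Theorem~\ref{cover}, at most
$\kappa$ monochromatic $\kappa$-connected subgraphs cover $\kappa^+$
vertices. One of them has size~$\kappa^+$.

Suppose now that $\nu>\kappa^+$, and put $\lambda=\max\{\kappa,\theta\}^+$.
Since (1) fails, $\lambda<\nu$. If $\nu$ is regular, apply
Theorem~\ref{cover} with $\lambda$ in place of~$\kappa$. One of the at most
$\lambda$ subgraphs it provides has size~$\nu$, and being $\lambda$-connected
it is $\kappa$-connected.

If $\nu$ is singular, then $\lambda^+<\nu$, and we apply the second assertion
of Theorem~\ref{cover} with $\lambda^+$ in place of~$\kappa$. We obtain at
most $\theta$ monochromatic $\kappa$-connected subgraphs whose union has
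size~$\nu$. If $\mu<\nu$, then $\theta\cdot\mu<\nu$, so one of them has size
at least~$\mu$. If $\mu=\nu$, then $\theta<\cf\nu$ because (2) fails, so one
of them has size~$\nu$.
\end{proof}

\end{document}
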